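\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Enhanced Leibniz Algebras:\\ Short Proofs of the Structure Theorem\\ and of the Lie 2-Algebra Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

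\begin{abstract}
An enhanced Leibniz algebra is a Leibniz algebra $\V$ with a linear map $t\colon\W\to\V$ and a compatible $\W$-valued product. Strobl and Wagemann classified these objects by an ideal and a cohomology 2-class, and constructed a functor from them to semi-strict Lie 2-algebras. We give short, self-contained proofs of both theorems in their full generality.

The 2-class is obtained as the set of all projections of the product to $\ker(t)$. For the functor, we exhibit a connection on $\V\oplus\W$ whose curvature is the 3-bracket. The two Jacobi identities up to homotopy are components of this one formula, and the coherence law of the 3-bracket is its Bianchi identity. No reduction to symmetric products is needed, and this argument works over any commutative ring.
\end{abstract}

\section*{Introduction---Motivation}

Enhanced Leibniz algebras (ELAs) were found by Strobl \cite{Str} in the gauge theory of non-abelian gerbes. The fields of such a theory are a $\V$-valued 1-form $A$ and a $\W$-valued 2-form $B$, with field strengths
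\begin{equation}\label{FG}
\begin{aligned}
F&=\dd_M A+\tfrac12\{A,A\}-tB,\\
G&=\dd_M B+A\ast B-A\circ F-\tfrac16\gamma(A,A,A).
\end{aligned}
\end{equation}
Here $(t,\{\cdot,\cdot\},\ast,\gamma)$ is a Lie 2-algebra, whose 3-bracket $\gamma$ is called the anomaly, and $\circ$ is a $\W$-valued product on $\V$. If a functional of Yang-Mills type in both $F$ and $G$ is to be gauge invariant, then all these operations must come from $t$, $\circ$, and a Leibniz bracket on $\V$, subject to four axioms. These data form an ELA.

The article \cite{SW} of Strobl and Wagemann has two main results.
\begin{enumerate}
\item[{\bf 1.}] \emph{The structure theorem} \cite[Theorem 2.14]{SW}. An ELA with symmetric product amounts to its Leibniz algebra, the ideal $\im(t)$, and a 2-class $[\Delta]$ with values in $\ker(t)$.
\item[{\bf 2.}] \emph{The induced Lie 2-algebra} \cite[Theorem 3.6]{SW}. Every ELA gives a Lie 2-algebra by explicit formulas, and does so functorially.
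\end{enumerate}
We prove both from the definitions. The literature is cited for comparison and credit only.

Most of the labor in \cite{SW} goes into the second result. The three identities involving $\gamma$ are verified there by three separate calculations. The last of these compares two coboundary operators and needs the expansion of the square of one of them on four arguments, which is not written out. Two of the three calculations assume that $\circ$ is symmetric, and the general case is then reached through transformation formulas from \cite{GruStr}.

Other routes are known. The closest to ours is that of Roytenberg \cite{Roy}. A symmetric ELA yields a hemistrict Lie 2-algebra in his sense (see \cite{BKS} for a comparison of the notions), which can be skew-symmetrized. His theorem excludes characteristics 2 and 3, and the verification of the axioms is left to the reader. Lavau and Palmkvist \cite{LavPal} treat infinity-enhanced Leibniz algebras by building a differential graded Lie algebra and applying the higher derived brackets of Getzler and Fiorenza--Manetti \cite{Get,FioMan}. For injective $t$, see \cite{SheLiu,KS}. In that case $\gamma$ is just the Jacobiator of $\{\cdot,\cdot\}$, and the Jacobiator of any alternating bracket is known to satisfy the coherence law; see e.g.\ \cite{Zuc}. The difficulty thus lies in the kernel of $t$.

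In {\it Section 1} we recall the axioms and describe the morphisms of ELAs.

In {\it Section 2} we prove the structure theorem. The proof in \cite{SW} first treats injective $t$, then builds a reference product from a section of $t$, and finally studies the difference of the two products. We keep its decomposition of $\W$ but need none of these steps. Applying a projection $\W\to\ker(t)$ to the product gives a cocycle, and the projections sweep out exactly one class. The only identity to be checked is the one that makes the cohomology well-defined.

In {\it Section 3}, which contains the larger simplification, we let $x\in\V$ act on $\V\oplus\W$ by
\[
L_x(v+w)=[x,v]-x\circ v+x\ast w
\]
and show that
\begin{equation}\label{key}
\big(L_xL_y-L_yL_x-L_{\{x,y\}}\big)(v+w)=\gamma(x,y,v+tw).
\end{equation}
All three identities involving $\gamma$, and the corresponding one for morphisms, follow from \eqref{key} in a few lines. The idea of relating the anomaly to a curvature is taken from \cite{GruStr,SW}. But the curvature of $\ast$ on $\W$ is only $\gamma(x,y,t\,\cdot)$, and that of $\{\cdot,\cdot\}$ on $\V$ is only $t\gamma$. Our addition is the off-diagonal term $-x\circ v$, with which the curvature becomes $\gamma$ itself. This term can be seen in the field theory: in \eqref{FG}, the first three terms of $G$ are the $\W$-component of $(\dd_M+L_A)(F+B)$.

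\section{Enhanced Leibniz algebras and their morphisms}

As in \cite{SW}, the ground field $\K$ is arbitrary except that $2\neq0$. Dimensions are unrestricted, so we write spaces of multilinear maps where \cite{SW} writes tensor products with duals. Composition of maps is denoted by juxtaposition.

\begin{defi}\label{ELA}
An \emph{ELA} $\A$ consists of a linear map $t\colon\W\to\V$, a bilinear bracket on $\V$ with
\begin{equation}\label{Leibniz}
[x,[y,z]]=[[x,y],z]+[y,[x,z]],
\end{equation}
and a bilinear product $\circ\colon\V\times\V\to\W$. With the notation $\langle x,y\rangle:=x\circ y+y\circ x$, one requires for $x,y\in\V$ and $w\in\W$:
\begin{enumerate}
\item[(a)] $[tw,x]=0$,
\item[(b)] $tw\circ tw=0$,
\item[(c)] $\langle x,[y,y]\rangle=\langle y,[x,y]\rangle$,
\item[(d)] $[x,x]=t(x\circ x)$.
\end{enumerate}
If $\circ$ is symmetric, $\A$ is called an \emph{sELA}.
\end{defi}

Polarizing the last three axioms gives
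\begin{enumerate}
\item[(b$'$)] $\langle tw,tw'\rangle=0$,
\item[(c$'$)] $\langle x,[y,z]+[z,y]\rangle=\langle y,[x,z]\rangle+\langle z,[x,y]\rangle$,
\item[(d$'$)] $[x,y]+[y,x]=t\langle x,y\rangle$.
\end{enumerate}

\begin{defi}\label{morph}
A \emph{morphism} $\A\to\A'$ is a pair of linear maps $\varphi\colon\W\to\W'$ and $\psi\colon\V\to\V'$ such that $t'\varphi=\psi t$, the map $\psi$ preserves the Leibniz bracket, and the \emph{defect}
\begin{equation}\label{defect}
\beta(x,y):=\psi x\circ'\psi y-\varphi(x\circ y)
\end{equation}
is alternating. The morphism is \emph{plain} if $\beta=0$.
\end{defi}

If $(\varphi',\psi')\colon\A'\to\A''$ has defect $\beta'$, then by \eqref{defect} the composite $(\varphi'\varphi,\psi'\psi)$ has defect
\begin{equation}\label{comp}
\beta'(\psi x,\psi y)+\varphi'\beta(x,y).
\end{equation}
So ELAs form a category {\bf ELeib}.

\begin{rem}\label{beta}
Adding an alternating map $\beta$ to $\circ$ changes no term of (a)--(d). The pair $(\id,\id)$ is then a morphism with defect $\beta$ from the old ELA to the new one, called a \emph{$\beta$-transformation}. Splitting $\circ$ into its symmetric and alternating parts shows that every ELA arises in this way from a unique sELA and a unique $\beta$.

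A morphism between sELAs is plain, since its defect is both symmetric and alternating. Hence every morphism is a plain one composed on both sides with $\beta$-transformations. Thus {\bf ELeib} is the category generated by these two kinds of morphisms, which is how it is introduced in \cite{SW}.
\end{rem}

\section{Model algebras and structure theorem}

Let $\V$ be a Leibniz algebra. Denote by $\Sq(\V)$ the span of the squares $[x,x]$ and by $Z_L(\V)$ the space of all $x$ with $[x,\V]=0$. Put $[x,y]_+:=\frac12([x,y]+[y,x])$, which lies in $\Sq(\V)$.

\begin{defi}
A \emph{Leibniz couple} $\V\supset\ii$ is given by a subspace $\ii$ with $\Sq(\V)\subset\ii\subset Z_L(\V)$.
\end{defi}

Such a subspace is automatically an abelian ideal, because $[m,x]=0$ and $[x,m]=2[x,m]_+$ for $m\in\ii$. The following differential is that of \cite{SW}.

\begin{defi}
Let $\V\supset\ii$ be a Leibniz couple and $X$ a vector space. For linear maps $\delta\colon\V\to X$ and $\Delta\colon S^2\V\to X$ put
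\begin{align*}
\dd\delta(x,y)&:=\delta[x,y]_+,\\
\dd\Delta(x,y,z)&:=\Delta([x,y],z)+\Delta(y,[x,z])-2\Delta(x,[y,z]_+).
\end{align*}
Let $Z(X)$ be the space of all $\Delta$ with $\Delta|_{S^2\ii}=0$ and $\dd\Delta=0$.
\end{defi}

Since $\dd\Delta$ is symmetric in $y$ and $z$, a symmetric map $\Delta$ lies in $Z(X)$ if and only if
\begin{equation}\label{Z}
\Delta(m,m)=0,\qquad \Delta(x,[y,y])=\Delta(y,[x,y])
\end{equation}
for all $m\in\ii$ and $x,y\in\V$. These are Axioms (b) and (c), written for $\Delta$. They persist when $\Delta$ is followed by a linear map.

\begin{lem}\label{plus}
The map $[\cdot,\cdot]_+$ lies in $Z(\ii)$. Hence $\dd\delta\in Z(X)$ for all $\delta\colon\V\to X$.
\end{lem}

\begin{proof}
As $\ii\subset Z_L(\V)$, we have $[m,m]=0$ and $[[y,y],x]=0$. The second equation of \eqref{Z} then becomes \eqref{Leibniz} with $z=y$.
\end{proof}

For a vector space $\UU$ we can therefore form
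\[
H^2_\dd(\V,\ii;\UU):=Z(\UU)\,/\,\dd\Hom(\V,\UU).
\]
In the notation of \cite{SW}, this is the space of classes $[\Delta]\in H^2_\dd(\V)\otimes\UU$ with $\Delta|_{S^2\ii}=0$.

\begin{exa}\label{model}
For $\Delta\in Z(\UU)$, define the \emph{model} $\A_\Delta$ on the Leibniz algebra $\V$ by
\[
\W:=\UU\oplus\ii,\qquad t(u,m):=m,\qquad x\circ y:=\big(\Delta(x,y),[x,y]_+\big).
\]
Axioms (a) and (d) hold by construction. Axioms (b) and (c) hold because both components of $\circ$ satisfy \eqref{Z}. So $\A_\Delta$ is an sELA with $\im(t)=\ii$ and $\ker(t)=\UU$.
\end{exa}

An isomorphism between sELAs with the same $\V$ and the same $\ker(t)$ will be called an \emph{equivalence} if it is the identity on these two spaces.

\begin{theo}[Strobl--Wagemann]\label{structure}
Every sELA determines a Leibniz couple $\V\supset\ii:=\im(t)$, a vector space $\UU:=\ker(t)$, and a class $[\Delta]\in H^2_\dd(\V,\ii;\UU)$. For any linear section $\sigma\colon\ii\to\W$ of $t$, this class is represented by
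\begin{equation}\label{sigma}
(x,y)\mapsto x\circ y-\sigma[x,y]_+ .
\end{equation}
The sELA is equivalent to $\A_\Delta$ for every representative $\Delta$ of its class.

For fixed $\V\supset\ii$ and $\UU$, this is a bijection from the equivalence classes of sELAs to $H^2_\dd(\V,\ii;\UU)$. Likewise, sELAs up to isomorphism correspond bijectively to triples $(\V\supset\ii,\UU,[\Delta])$ up to isomorphism. A general ELA is obtained from a unique sELA by adding a unique $\beta\colon\Lambda^2\V\to\W$ to the product.
\end{theo}

\begin{proof}
Let $\A$ be an sELA. By (a) and (d), $\V\supset\ii$ is a Leibniz couple and $t(x\circ y)=[x,y]_+$. By (b) and (c), the product lies in $Z(\W)$. So every linear projection $r\colon\W\to\UU$ gives an element
\[
\Delta_r(x,y):=r(x\circ y)
\]
of $Z(\UU)$. The bijection $(r,t)\colon\W\to\UU\oplus\ii$ sends $x\circ y$ to $(\Delta_r(x,y),[x,y]_+)$, so it is an equivalence $\A\to\A_{\Delta_r}$. Every equivalence from $\A$ to a model has this form, since it commutes with $t$ and fixes $\UU$. Hence $\A$ is equivalent to $\A_\Delta$ precisely when $\Delta$ is one of the $\Delta_r$.

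The linear maps $\W\to\UU$ that vanish on $\ker(t)$ are the maps $\delta t$ with $\delta\colon\V\to\UU$. So, given one projection $r$, the projections are exactly the maps $r+\delta t$, and
\[
\Delta_{r+\delta t}=\Delta_r+\dd\delta .
\]
Thus the $\Delta_r$ fill exactly one cohomology class. Every class occurs, by Example \ref{model}, and this proves the first bijection. The choice $r=\id-\sigma t$ gives \eqref{sigma}.

The set of all $\Delta_r$ involves no choice, so isomorphic sELAs have isomorphic triples. Conversely, an isomorphism of triples carries a representative $\Delta$ to a representative $\Delta'$, and hence $\A_\Delta$ to $\A_{\Delta'}$. The last assertion was shown in Remark \ref{beta}.
\end{proof}

\begin{rem}
Let $N$ be the kernel of $[\cdot,\cdot]_+\colon S^2\V\to\V$. The coboundaries are the maps that vanish on $N$, and on $N$ every $\Delta_r$ agrees with $\circ$. So two sELAs with the same $\V\supset\ii$ and $\UU$ are equivalent if and only if their products agree on $N$.
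\end{rem}

\section{The Lie 2-algebra of an ELA via curvature}

We first recall Lie 2-algebras, in the form of 2-term $L_\infty$-algebras \cite{BaeCra}. Below, $x,y,z,v\in\V$ and $w,w'\in\W$, and $\cyc$ is the sum over the three cyclic permutations of $x,y,z$.

\begin{defi}\label{Lie2}
A \emph{Lie 2-algebra} consists of a linear map $t\colon\W\to\V$, an alternating bracket $\{\cdot,\cdot\}$ on $\V$, a bilinear map $\ast\colon\V\times\W\to\W$, and an alternating trilinear map $\gamma\colon\V^3\to\W$ such that
\begin{enumerate}
\item[(L1)] $t(x\ast w)=\{x,tw\}$,
\item[(L2)] $(tw)\ast w'+(tw')\ast w=0$,
\item[(L3)] $t\gamma(x,y,z)=\cyc\{x,\{y,z\}\}$,
\item[(L4)] $\gamma(x,y,tw)=x\ast(y\ast w)-y\ast(x\ast w)-\{x,y\}\ast w$,
\item[(L5)] $v\ast\gamma(x,y,z)=\cyc\big(x\ast\gamma(y,z,v)-\gamma(y,z,\{x,v\})+\gamma(x,\{y,z\},v)\big)$.
\end{enumerate}
A \emph{morphism} consists of linear maps $\varphi\colon\W\to\W'$, $\psi\colon\V\to\V'$, and $\beta\colon\Lambda^2\V\to\W'$ with $t'\varphi=\psi t$ such that, writing $\bar x:=\psi x$,
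\begin{enumerate}
\item[(M1)] $\psi\{x,y\}-\{\bar x,\bar y\}'=t'\beta(x,y)$,
\item[(M2)] $\varphi(x\ast w)-\bar x\ast'\varphi w=\beta(x,tw)$,
\item[(M3)] $\varphi\gamma(x,y,z)-\gamma'(\bar x,\bar y,\bar z)=\cyc\big(\beta(x,\{y,z\})+\bar x\ast'\beta(y,z)\big)$.
\end{enumerate}
The maps $\varphi$ and $\psi$ compose as usual, and the maps $\beta$ compose by \eqref{comp}. A morphism is \emph{plain} if $\beta=0$, and a \emph{$\beta$-transformation} if $\varphi$ and $\psi$ are identities.
\end{defi}

With $l_2(x,w)=-l_2(w,x)=x\ast w$ and $l_3=\gamma$, the identities (L1)--(L5) are Conditions (e)--(i) of \cite[Definition 3.1]{SW}. In (L5) we have only grouped the ten terms of the cocycle condition (i).

\begin{defi}[\cite{Str,SW}]\label{functor}
For an ELA $\A$, let $\F(\A)$ be the map $t\colon\W\to\V$ together with
\begin{align}
\{x,y\}&:=[x,y]-t(x\circ y),\qquad\qquad x\ast w:=tw\circ x,\nonumber\\
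\gamma(x,y,z)&:=-x\circ[y,z]+[x,y]\circ z+y\circ[x,z]\label{gamma}\\
&\phantom{{}:={}}-t(y\circ z)\circ x-t(x\circ y)\circ z+t(x\circ z)\circ y.\nonumber
\end{align}
For a morphism $(\varphi,\psi)$ with defect $\beta$, let $\F(\varphi,\psi):=(\varphi,\psi,\beta)$.
\end{defi}

\begin{theo}[Strobl--Wagemann]\label{main2}
$\F$ is a functor from {\bf ELeib} to the category of Lie 2-algebras. It sends plain morphisms to plain morphisms and $\beta$-transformations to $\beta$-transformations.
\end{theo}

The proof consists of the next four lemmas. The product $\circ$ is not assumed to be symmetric in any of them.

\begin{lem}\label{easy}
The maps $\{\cdot,\cdot\}$ and $\gamma$ are alternating, and (L1) and (L2) hold.
\end{lem}

\begin{proof}
Axiom (d) says that $\{x,x\}=0$. By (a) we then have $\{x,tw\}=-\{tw,x\}=t(tw\circ x)$, which is (L1). Identity (L2) is (b$'$). Finally, \eqref{gamma}, (d), and (c) give
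\[
\gamma(x,x,z)=\{x,x\}\circ z=0,\qquad
\gamma(x,y,y)=\langle y,[x,y]\rangle-\langle x,[y,y]\rangle=0.\qedhere
\]
\end{proof}

Let $\E:=\V\oplus\W$, with $\V$ and $\W$ regarded as subspaces, and let $p(v+w):=v+tw$. This is a projection of $\E$ onto $\V$. (In the language of \cite{BaeCra}, $\E$ is the space of arrows and $p$ the target map.) Define operators on $\E$ by
\begin{gather*}
L_xv:=[x,v]-x\circ v,\qquad L_xw:=x\ast w,\\
R(x,y):=L_xL_y-L_yL_x-L_{\{x,y\}}.
\end{gather*}
We think of $L$ as a connection and of $R$ as its curvature. For $e\in\E$ one has
\begin{equation}\label{rules}
pL_xe=\{x,pe\},\qquad\qquad L_{tw}v=-v\ast w.
\end{equation}
Indeed, the first rule is the definition of $\{\cdot,\cdot\}$ if $e\in\V$, and it is (L1) if $e\in\W$. The second rule follows from (a).

\begin{lem}\label{curvature}
For all $e\in\E$ one has $R(x,y)e=\gamma(x,y,pe)$.
\end{lem}

\begin{proof}
We treat the two summands of $\E=\V\oplus\ker(p)$. For $z\in\V$, using (a) in the second line,
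\begin{align*}
L_xL_yz&=[x,[y,z]]-x\circ[y,z]-t(y\circ z)\circ x,\\
L_{\{x,y\}}z&=[[x,y],z]-[x,y]\circ z+t(x\circ y)\circ z.
\end{align*}
In $R(x,y)z$ the three double brackets cancel by \eqref{Leibniz}. The other six terms are those of \eqref{gamma}.

The kernel of $p$ consists of the elements $k(w):=w-tw$. By (a) and (d$'$) we have $t\langle x,tw\rangle=[x,tw]$, and so
\[
L_xk(w)=tw\circ x+x\circ tw-[x,tw]=k\big(\langle x,tw\rangle\big).
\]
Consequently
\[
R(x,y)k(w)=k\big(\langle x,[y,tw]\rangle-\langle y,[x,tw]\rangle-\langle\{x,y\},tw\rangle\big).
\]
By (b$'$) we may replace $\{x,y\}$ by $[x,y]$. The argument of $k$ then vanishes by (a) and by (c$'$) with $z=tw$.
\end{proof}

\begin{lem}\label{Bianchi}
The identities (L3), (L4), and (L5) hold.
\end{lem}

\begin{proof}
Applying $p$ to $R(x,y)z=\gamma(x,y,z)$ and using \eqref{rules} gives (L3). Taking $e=w$ in Lemma \ref{curvature} gives (L4).

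Writing $[P,Q]$ for the commutator of operators, we have by the definition of $R$
\[
[L_x,R(y,z)]+R(x,\{y,z\})=[L_x,[L_y,L_z]]-L_{\{x,\{y,z\}\}}.
\]
Sum cyclically. The Jacobi identity for commutators and (L3) yield the Bianchi identity
\[
\cyc\Big(L_xR(y,z)-R(y,z)L_x+R(x,\{y,z\})\Big)=-L_{t\gamma(x,y,z)}.
\]
Apply both sides to $v\in\V$. By Lemma \ref{curvature} and \eqref{rules}, the result is (L5), term by term.
\end{proof}

Thus $\F(\A)$ is a Lie 2-algebra. For morphisms we compare the two curvatures.

\begin{lem}\label{natural}
A morphism $(\varphi,\psi)\colon\A\to\A'$ with defect $\beta$ satisfies (M1)--(M3).
\end{lem}

\begin{proof}
Applying $t'$ to \eqref{defect} gives (M1). Evaluating \eqref{defect} on the pair $(tw,x)$ gives (M2), since $\beta$ is alternating.

Put $\Phi:=\psi\oplus\varphi\colon\E\to\E'$ and $D_x:=\Phi L_x-L'_{\bar x}\Phi$. Then $D_xe=\beta(x,pe)$: this is \eqref{defect} if $e\in\V$, and (M2) if $e\in\W$. With \eqref{rules} and (M1) we obtain
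\begin{align*}
\Phi L_xL_yz-L'_{\bar x}L'_{\bar y}\bar z&=D_xL_yz+L'_{\bar x}D_yz\\
&=\beta(x,\{y,z\})+\bar x\ast'\beta(y,z)=:T(x,y,z),\\[1mm]
\Phi L_{\{x,y\}}z-L'_{\{\bar x,\bar y\}'}\bar z&=D_{\{x,y\}}z+L'_{t'\beta(x,y)}\bar z\\
&=\beta(\{x,y\},z)-\bar z\ast'\beta(x,y)=-T(z,x,y).
\end{align*}
Since $-T(y,x,z)=T(y,z,x)$, it follows that
\[
\Phi R(x,y)z-R'(\bar x,\bar y)\bar z=\cyc T(x,y,z).
\]
By Lemma \ref{curvature}, this is (M3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemmas \ref{easy} and \ref{Bianchi} deal with objects, and Lemma \ref{natural} with morphisms. Identity morphisms have defect zero, and defects compose by \eqref{comp}. So $\F$ is a functor. The second assertion holds by its definition.
\end{proof}

We end with three comments on the argument.

\begin{rem}
For a $\beta$-transformation, (M1)--(M3) read
\begin{gather*}
\{x,y\}'=\{x,y\}-t\beta(x,y),\qquad x\ast'w=x\ast w+\beta(tw,x),\\
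(\gamma'-\gamma)(x,y,z)=-\cyc\big(\beta(x,\{y,z\})+x\ast\beta(y,z)+\beta(t\beta(y,z),x)\big).
\end{gather*}
These are the formulas of \cite{GruStr} by which \cite{SW} defines $\F$ on $\beta$-transformations. So the functor above is the same as theirs.
\end{rem}

\begin{rem}
On $\ker(p)\cong\W$, the operators $L_x$ give the adjoint representation $w\mapsto\langle x,tw\rangle$ of \cite[Definition 1.16]{SW}. The second half of the proof of Lemma \ref{curvature} amounts to the check, made there as well, that this is a representation.

The role of the off-diagonal term is clearest when $\V$ is a Lie algebra, $\W=\K$, $t=0$, and $\circ$ is an invariant symmetric form $\kappa$. Both diagonal blocks of $L$ are then flat, whereas $R(x,y)z=-\kappa(x,[y,z])$. The Bianchi identity says that the Cartan 3-form is closed.
\end{rem}

\begin{rem}
No division and no choice of complement was made in this section, and (b$'$)--(d$'$) need none. With Definitions \ref{ELA}, \ref{morph}, and \ref{Lie2} as stated, Theorem \ref{main2} therefore holds for modules over any commutative ring.
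\end{rem}

\end{document}
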